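\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[First slopes of binomials]{The First Slope of a Binomial Artin--Schreier Curve is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-divisibility of the Weil sums of a binomial is governed by a minimization problem for base-$p$ digits, and so is the first slope of the associated curve. This paper determines the complexity of that problem. For every prime $p$, it is $\PSPACE$-complete to decide, with $d$ given in binary, whether the first slope of $y^p-y=x^d+x$ is at most a given rational number. The same holds for the $p$-density of $\{1,d\}$. Over one given field the divisibility problem is $\NP$-complete. As an application, deciding the divisibility of the weights of a binary cyclic code with two nonzeros is $\mathsf{coNP}$-complete.
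\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a fixed prime and $v_p$ is the valuation of $\overline{\Q}_p$ with $v_p(p)=1$. For $f\in\F_p[x]$ of degree $d\ge2$ prime to $p$, let $X_f$ be the smooth projective curve with affine equation $y^p-y=f(x)$. The {\bf first slope} of $X_f$ is the least valuation of a reciprocal zero of its zeta function. It lies in $[0,\frac12]$, and it equals $\frac12$ exactly when $X_f$ is supersingular. Fix a nontrivial character $\psi$ of $\F_p$. The {\bf Weil sums} of exponent $d$ and their least valuation are
\[
S_{n,d}(a,b)=\sum_{x\in\F_{p^n}}\psi\bigl(\Tr(ax^d+bx)\bigr),
\qquad
V_n(d)=\min_{a,b\in\F_{p^n}}v_p\bigl(S_{n,d}(a,b)\bigr).
\]
The number $\delta_p(d)=\min_n V_n(d)/n$ is the {\bf $p$-density} of the set $\{1,d\}$, in the sense of Blache \cite{Bl}.

There are general lower bounds for these quantities that are easy to evaluate, due to Ax \cite{Ax}, Adolphson--Sperber \cite{AS} and Moreno--Moreno \cite{MM}. Exact values are another matter. Stickelberger's theorem expresses $V_n(d)$ as a minimum of digit sums over about $p^n$ residues (see \cite{Mc}, \cite{MSCK}). This minimum has been found one family of exponents at a time, notably in the proofs of the Welch and Niho conjectures by Canteaut--Charpin--Dobbertin \cite{CCD} and Hollmann--Xiang \cite{HX}. Universal upper bounds are given in \cite{KLLS}. For curves, Moore and Zhu \cite{MZ} characterize equality in the Moreno--Moreno bound when a single exponent of $f$ has the largest digit sum.

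It is natural to ask for a method that treats every exponent and is efficient in the number of its digits. The algorithm of Lauder and Wan \cite{LW} computes the whole zeta function of $X_f$, but its running time is polynomial in $d$ rather than in $\log d$. The closest hardness result that we know is that of von zur Gathen, Karpinski and Shparlinski \cite{GKS}, on the $\#\mathsf{P}$-hardness of counting the points of a sparse plane curve. It concerns the exact count over one field, and it lets the number of monomials grow.

We show that no such method exists unless $\mathsf P=\PSPACE$, even for two monomials. In the statements below, exponents and rational numbers are written in binary.

\begin{theorem}\label{T:main}
Let $p$ be any prime.
\begin{enumerate}
\item Given $d$ and $\lambda\in\Q$, it is $\PSPACE$-complete to decide whether the first slope of $y^p-y=x^d+x$ is at most $\lambda$. For an arbitrary $f\in\F_p[x]$, given by its list of monomials, the same problem for $X_f$ is still in $\PSPACE$.
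\item Given $d$ and $\lambda\in\Q$, it is $\PSPACE$-complete to decide whether $\delta_p(d)\le\lambda$.
\item Given $d$, $v\in\Q$, and $n$ in unary, it is $\NP$-complete to decide whether $V_n(d)\le v$. The problem remains $\NP$-hard if the minimum is taken only over the sums $S_{n,d}(1,b)$.
\end{enumerate}
All reductions are deterministic many-one reductions in polynomial time.
\end{theorem}

Our first application is to coding theory. Let $\mathcal C_{n,d}$ be the binary cyclic code consisting of the words $(\Tr(ax^d+bx))_{x\in\F_{2^n}^*}$ with $a,b\in\F_{2^n}$.

\begin{corollary}\label{C:codes}
Given $d$, $e$, and $n$ in unary, it is $\mathsf{coNP}$-complete to decide whether every weight of $\mathcal C_{n,d}$ is divisible by $2^e$.
\end{corollary}

A second application concerns combinatorial criteria for slopes. One might hope that an upper bound always has a short witness, such as a digit pattern, and a lower bound another, such as a short list of inequalities between carries.

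\begin{corollary}\label{C:cert}
Unless $\NP=\PSPACE$, neither the statements ``the first slope of $X_{x^d+x}$ is at most $\lambda$'' nor their negations admit certificates of polynomial length that can be checked in polynomial time.
\end{corollary}

\begin{remark*}
Two monomials are presumably the fewest possible. By Stickelberger's theorem, the first slope of $X_{x^d}$ is the minimum over $0<u<d$ of the average of the fractional parts $\{p^iu/d\}$, $0\le i<\varphi(d)$. So the problem for monomials lies in $\NP^{\#\mathsf P}$. The thresholds $\lambda$ in our reductions are small, and we prove nothing about the hardness of recognizing supersingular curves. Nor do we claim that the exponents used for part (3) are prime to $p^n-1$.
\end{remark*}

\noindent{\bf Organization of the paper:}
Section \ref{S:digits} states the digit problem, and Section \ref{S:tiling} recalls a hard tiling problem on the line. Section \ref{S:encoding} encodes an instance of the tiling problem in a single exponent. Its Key Lemma shows that no use of carries can improve on a correct tiling. Section \ref{S:dwork} passes from digits to Newton polygons, and Section \ref{S:proof} proves the results above.

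\section{A digit problem and its graph}\label{S:digits}

\begin{definition}
A {\bf solution of length $n$} for $d$ is a pair of $n$-periodic sequences $(j_i)_{i\in\Z}$, $(k_i)_{i\in\Z}$ with entries in $\{0,\dots,p-1\}$, not both zero, such that the integers $j=\sum_{0\le i<n}j_ip^i$ and $k=\sum_{0\le i<n}k_ip^i$ satisfy
\[
dj+k\equiv0\pmod{p^n-1}.
\]
Its {\bf weight} is $\sum_{0\le i<n}(j_i+k_i)$.
\end{definition}

The following fact is well known; see \cite{Mc}, \cite{MSCK}.

\begin{proposition}\label{P:stick}
The least weight of a solution of length $n$ is $(p-1)V_n(d)$.
\end{proposition}

\begin{proof}
Let $q=p^n$ and let $\omega$ be the Teichm\"uller character, with $\omega(0)^0=1$. Write $\psi(\Tr y)=\sum_{j=0}^{q-1}g_j\omega(y)^j$ on $\F_q$. Then $g_0=1$ and $g_{q-1}=-q/(q-1)$, and the other $g_j$ are Gauss sums divided by $q-1$. By Stickelberger's theorem, $(p-1)v_p(g_j)$ is the digit sum of $j$. Summing over $x$ gives
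\begin{equation}\label{E:expand}
S_{n,d}(a,b)=q+(q-1)\sum_{(j,k)}g_jg_k\,\omega(a)^j\omega(b)^k,
\end{equation}
where $(j,k)$ runs over the solutions of length $n$. The functions $\omega(a)^j\omega(b)^k$ with $0\le j,k<q$ are linearly independent modulo $p$. Hence $V_n(d)$ is the least valuation of a coefficient in \eqref{E:expand}. The constant term can be ignored, because the solution $(0,q-1)$ gives a coefficient of the same valuation.
\end{proof}

Let $G_d$ be the directed graph whose vertices are the positive integers. It has an edge $i\to i'$ with label $(u,v)\in\Z_{\ge0}^2$ and weight $u+v$ whenever $pi-i'=du+v$.

\begin{proposition}\label{P:graph}
Reading labels gives a weight-preserving bijection between the solutions of length $n$ and the closed walks of length $n$ in $G_d$ whose labels have entries less than $p$. Such walks stay in $\{1,\dots,d+1\}$. For every other closed walk, there is a solution of the same length and of strictly smaller weight.
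\end{proposition}

\begin{proof}
A closed walk from $i_0$ with labels $(u_0,v_0),\dots,(u_{n-1},v_{n-1})$ satisfies
\[
\sum_{s}p^{n-1-s}(du_s+v_s)=(p^n-1)i_0>0 .
\]
If all entries are less than $p$, they are the digits of a solution. Otherwise we carry cyclically. This preserves the congruence, keeps the pair nonzero, and lowers the weight.

Conversely, a solution determines the vertex $i_0=(dj+k)/(p^n-1)\le d+1$. Rotating its digits by one place gives a solution with vertex $pi_0-dj_{n-1}-k_{n-1}$. So $n$ rotations trace a closed walk.
\end{proof}

Thus $(p-1)\delta_p(d)$ is the least mean weight of a cycle in a graph with $d+1$ vertices.

\section{A tiling problem on the line}\label{S:tiling}

\begin{definition}
A {\bf system} consists of an alphabet $\Sigma=\{1,\dots,m\}$, an integer $W\ge4$ written in unary, a map $\phi:\Sigma\to\Z/3\Z$, and nonempty relations $\cH,\cV\subseteq\Sigma^2$. We require $\phi(b)=\phi(a)+1$ for $(a,b)\in\cH$, and $a\ne b$ for $(a,b)\in\cV$. A sequence $(a_i)_{i\in\Z}$ in $\Sigma$ is {\bf admissible} if
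\[
(a_i,a_{i+1})\in\cH\quad\text{and}\quad(a_i,a_{i+W})\in\cV\qquad\text{for all }i.
\]
\end{definition}

The next proposition is the usual encoding of computations by tilings; compare \cite{Or}, \cite{vEB}.

\begin{proposition}\label{P:tiling}
Let $\mathcal L$ be a language in $\PSPACE$. From a word $z$ one can construct in polynomial time a system with the following properties.
\begin{enumerate}
\item It has finitely many admissible sequences, and they are all periodic.
\item It has an admissible sequence if and only if $z\in\mathcal L$.
\end{enumerate}
If $\mathcal L$ is in $\NP$, one can arrange in addition that every admissible sequence has period $T$, for a polynomially bounded $T$ that is computed with the system.
\end{proposition}

\begin{proof}
We first define a partial map $\Phi$ on the bit strings of a suitable polynomial length. In the general case, take a deterministic polynomial-space machine for $\mathcal L$ whose halting configurations repeat forever. Choose a polynomially bounded $c$ such that it halts on $z$ in fewer than $2^c$ steps. Let $\Phi$ send $(\tau,\text{configuration})$ to $(\tau+1,\text{next configuration})$ for $0\le\tau<2^c$. Let it send $(2^c,\text{accepting configuration})$ to $(0,\text{initial configuration on }z)$. Leave it undefined elsewhere. If $\mathcal L$ is in $\NP$, put instead $\Phi(u)=u$ when $u$ is a witness for $z$, and leave $\Phi$ undefined elsewhere. In both cases $\Phi$ has finitely many bi-infinite orbits. They are periodic, and one exists exactly when $z\in\mathcal L$.

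Now take a deterministic one-tape machine that accepts $u$ exactly when $\Phi(u)$ is defined, and then leaves $\Phi(u)$ in the cells that held $u$. Its computations fit in tableaux with $Y\ge2$ rows and $W\ge4$ columns, where $Y$ and $W$ are polynomially bounded. We list successive tableaux row by row.

A letter records a row number, a column number, the contents of that cell and of its neighbours in the row, and a residue $\phi$ modulo $3$. In the first row we allow only the letters that occur in initial configurations. In the last row we allow no state but the accepting one. The relation $\cH$ moves to the next cell of the list, increases $\phi$ by $1$, and requires overlapping contents to agree. The relation $\cV$ moves to the next row in the same column and imposes the transition rule. From a last row, it instead copies the output bit to the input of the next tableau.

An admissible sequence is then determined by a bi-infinite orbit of $\Phi$, a starting cell and a starting residue, and all such data occur. In the $\NP$ case we take $T=3WY$.
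\end{proof}

\section{Encoding a system in one exponent}\label{S:encoding}

\begin{keylemma}\label{L:key}
From a system one can compute in polynomial time an integer $d\ge2$ prime to $p$, and polynomially bounded positive integers $\kappa,\ell$ with $\kappa<\ell/3$, such that the following hold.
\begin{enumerate}
\item Every solution of length $n$ has weight at least $\kappa n/\ell$. We call it {\bf tight} if equality holds.
\item An admissible sequence of period $T$ gives a tight solution of length $T\ell$.
\item Up to translation, every tight solution is determined by a periodic admissible sequence and a sign. In a tight solution, $k$ determines $j$.
\end{enumerate}
\end{keylemma}

The proof takes up this section. In the intended solutions, the nonzero digits of $j$ are about $\ell$ places apart, and their small displacements spell an admissible sequence. Multiplication by $-d$ turns each of these digits into a sparse pattern of signed digits. A negative digit starts a long run of borrows unless a correctly placed neighbour cancels it. This resembles Golomb's use of bumps and dents to imitate coloured tiles \cite{Go}. The difficulty here is that overlaps are allowed and carries can reduce the weight, so every other digit pattern has to be ruled out by an estimate.

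\subsection{The construction}

We use the following polynomially bounded parameters:
\begin{gather*}
t=10^4W,\qquad H=t+1,\qquad A=10Hm^2,\qquad K=(100A)^2,\\
h=3K,\qquad \eta=K^5,\qquad M=4m^3,\qquad E=4t\eta M^3,\qquad \sigma=20E,\\
S=K+5H,\qquad \ell=100\sigma S^3,\qquad \Lambda=4W\ell .
\end{gather*}
For $a\in\Sigma$ put $e(a)=4\eta(a+Ma^2+M^2a^3)\in[0,E]$. A sum of three values of $e$ determines the first three power sums of the letters, and hence their multiset. This has two consequences:
\begin{itemize}
\item[(e1)] a nonzero difference $e(b)-e(a)$ determines $(a,b)$;
\item[(e2)] $e(c)+e(c')-e(b)-e(b')$ is a difference of two values of $e$ only if $\{c,c'\}$ meets $\{b,b'\}$.
\end{itemize}
For $w\in\{-1,1,2,3,W\}$ define the {\bf test} $\Delta_w\subseteq w\ell+(4\eta\Z\cap[-E,E])$ by
\begin{align*}
\Delta_1&=\{\ell+e(b)-e(a):(a,b)\in\cH\},\qquad \Delta_{-1}=-\Delta_1,\\
\Delta_w&=\{w\ell+e(b)-e(a):a,b\in\Sigma\}\qquad(w=2,3),\\
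\Delta_W&=\{W\ell+e(b)-e(a):(a,b)\in\cV\}.
\end{align*}

The integers $\nu=1,\dots,S$ are called {\bf slots}. The first $K$ are {\bf ballast slots}. The others are {\bf test slots}, and we assign $H$ of them to each of the five tests. Write $w(\nu)$ for the index of the test assigned to $\nu$. Put $s_\nu=\nu+4S\nu^2$, so that $0<\sigma s_\nu\le\ell/20$. The $s_\nu$ form a Sidon set. Hence
\begin{equation}\label{E:sidon}
\text{the numbers }\sigma(s_\nu-s_{\nu'}),\ \nu\ne\nu',\text{ are pairwise at least $\sigma$ apart modulo }\ell .
\end{equation}
Let $o_\nu=\sigma s_\nu-2\ell$ if $\nu$ is a ballast slot or if $w(\nu)=-1$. Let $o_\nu=\sigma s_\nu$ otherwise. Define the Laurent polynomial
\[
R(X)=\sum_{\nu\le K}X^{o_\nu}+\sum_{\nu>K}X^{o_\nu}\Bigl(\sum_{\delta\in\Delta_{w(\nu)}}X^{-\delta}-1\Bigr),
\]
and put $\kappa=1+R(1)$. Then $K<\kappa\le K+A$.

The monomials of $R$ are distinct. There are at most $2K$ of them, exactly $5H$ are negative, and their exponents lie in $[-\Lambda/2,\Lambda/2]$. Every positive monomial has exponent at most $-\ell/2$, while some negative monomial has positive exponent. If $-c$ is the least exponent, then
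\[
d=-p^{c}R(p)
\]
is therefore an integer greater than $1$ and prime to $p$, with polynomially many digits. After translating the sequence $(j_i)$ by $c$ places, the condition for a solution becomes
\begin{equation}\label{E:cong}
k\equiv R(p)\,j\pmod{p^n-1}.
\end{equation}

\subsection{Tokens, terms and carries}

Fix a solution of \eqref{E:cong}. If $j=0$, then $k=p^n-1$ and the weight exceeds $\kappa n/\ell$. So we assume $j\ne0$. Replacing $n$ by a multiple does not change the two sequences, so we may also assume $n>100\Lambda$.

Place $j_i$ {\bf tokens} at each position $i\in\Z$. List them with multiplicity as $\dots\le x_0\le x_1\le\cdots$, and call $g_i=x_{i+1}-x_i$ the {\bf gap} of $x_i$. A token $x$ and a monomial $\pm X^u$ of $R$ produce a {\bf term} at position $x+u$, with the sign and the slot of that monomial. Let $r_i$ be the signed number of terms at position $i$, so that $|r_i|\le2K(p-1)$. Put
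\[
\rho_i=\sum_{b<i}r_bp^{b-i},\qquad c_i=\rho_i-\sum_{b<i}k_bp^{b-i}.
\]
By \eqref{E:cong} and periodicity, the carries $c_i$ are integers. Moreover
\begin{equation}\label{E:carry}
r_i+c_i=k_i+pc_{i+1},\qquad \rho_i-1\le c_i\le\rho_i,\qquad|\rho_i|\le2K .
\end{equation}
In particular, $|\rho_i|<1$ whenever the $h-1$ positions before $i$ carry no term.

A {\bf cluster} is a maximal set of terms whose successive positions differ by at most $h$. If a bounded cluster has extreme positions $a\le b$, we attach to it the interval $[a-1,b+h-1]$. The intervals of distinct clusters are disjoint.

\begin{lemma}\label{L:local}
\begin{enumerate}
\item If $\rho_a<0$ and $[a,b]$ carries no term, then $k_i=p-1$ for $a+h\le i\le b$.
\item If a bounded cluster has only positive terms, then $k_i\ne0$ for some $i$ in its interval.
\item Suppose in addition that this cluster has at most $p-1$ terms at each position, and let $a\le b$ be its extreme positions. Then $k_{a-1}+\dots+k_b$ is at least the number of its terms.
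\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\rho_i$ and $\rho_{i+1}$ lie in $(-1,0)$. So $c_i=c_{i+1}=-1$, and $k_i=p-1$.

For (2) and (3), we have $|\rho_{a-1}|<1$, so $c_{a-1}\in\{-1,0\}$. Thus either $k_{a-1}=p-1$ and $c_a=-1$, or $k_{a-1}=0$ and $c_a=0$.

(2) If all the digits in the interval vanish, then $c_{b+h}=\sum_{i=a}^br_ip^{i-b-h}$ is a positive integer. This contradicts $c_{b+h}\le\rho_{b+h}<1$.

(3) If $c_a=0$, then $k_i=r_i$ on $[a,b]$. If $c_a=-1$, the same holds except that $k_a=r_a-1$, and $k_{a-1}\ge1$ makes up the loss.
\end{proof}

The {\bf mass} of a set of positions is the sum of $j_i+k_i$ over it. A set of tokens or of positions is {\bf separated} if its members are pairwise at least $\eta$ apart. A token is {\bf crowded} if some separated set of more than $t$ tokens lies within distance $3\Lambda$ of it.

\begin{lemma}\label{L:crowd}
If $z$ is crowded, then $[z-10\Lambda,z+10\Lambda]$ has mass at least $tK/4$.
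\end{lemma}

\begin{proof}
We may assume that this interval has fewer than $tK$ tokens. Then fewer than $2tK^2$ terms lie within $9\Lambda$ of $z$. So a cluster that comes within $6\Lambda$ of $z$ has diameter less than $2tK^2h<\eta/2$.

For $i=0,1,2$, let $u_i$ be the largest size of a separated set of tokens within $(3+2i)\Lambda$ of $z$. Since $u_2<tK<Ku_0$, there is an $i\in\{0,1\}$ with $u_{i+1}\le\sqrt K\,u_i$. Put $v=\min(u_i,K/2)$, so that $v>t$. Choose $v$ separated tokens within $(3+2i)\Lambda$ of $z$.

These tokens produce $vK$ ballast terms. Two of the terms can be less than $\eta$ apart only if they have different tokens and different slots. By \eqref{E:sidon}, this happens at most once for each pair of tokens. So we can select at least $vK-v^2/2\ge vK/2$ of the terms with separated positions. They lie in distinct clusters.

A negative term in one of these clusters comes from a token within $(5+2i)\Lambda$ of $z$. By the maximality of $u_{i+1}$, it is therefore at distance less than $\eta$ from one of $5Hu_{i+1}$ fixed points. The selected term of its cluster is at distance less than $3\eta/2$ from that point. Hence at most $15Hu_{i+1}$ of our clusters contain a negative term.

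This number is at most $vK/4$. If $v=u_i$, that follows from $u_{i+1}\le\sqrt K\,v$ and $\sqrt K\ge60H$. If $v=K/2$, it follows from $u_{i+1}<tK$ and $K\ge120Ht$. Lemma \ref{L:local}(2) now applies to at least $vK/4$ clusters.
\end{proof}

A slot $\nu$ is {\bf free} at a token $x$ if no term of another slot lies within $2E$ of $x+o_\nu$.

\begin{lemma}\label{L:free}
Let $x$ be a token that is not crowded. Then all but at most $t$ slots are free at $x$. If $\nu$ is a free ballast slot, then Lemma \ref{L:local}(3) applies to the cluster at $x+o_\nu$.
\end{lemma}

\begin{proof}
There is a set $Y$ of at most $t$ points such that every token within $3\Lambda$ of $x$ is within $\eta$ of $Y$. Suppose that a term of slot $\nu'\ne\nu$, produced by a token $y$, lies within $2E$ of $x+o_\nu$. Then $y$ is within $3\Lambda$ of $x$. Modulo $\ell$, the term is within $E$ of $y+\sigma s_{\nu'}$. So for some $y_0\in Y$, the number $\sigma(s_\nu-s_{\nu'})$ is within $4E$ of $y_0-x$ modulo $\ell$. By \eqref{E:sidon}, each $y_0$ accounts for at most one $\nu$.

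A chain of tokens through $x$ with steps at most $h$ has diameter at most $t(2\eta+h)<E$. If $\nu$ is a free ballast slot, the cluster at $x+o_\nu$ is thus the translate by $o_\nu$ of the maximal such chain. Its terms are positive, and their multiplicities are digits of $j$.
\end{proof}

We say that a token $x$ {\bf fails} the test $\Delta_w$ if the interval $x+w\ell+[-2E,2E]$ contains at most one token and the set $x+\Delta_w+[0,\eta]$ contains none.

\begin{lemma}\label{L:runs}
\begin{enumerate}
\item Suppose that $x$ is not crowded, has gap greater than $2\ell/3$, and fails a test. Let $\nu$ be a slot of that test which is free at $x$, and put $a=x+o_\nu$. Then $(a,a+\eta]$ carries no term, and $k_i=p-1$ on $[a+2h,a+\eta/2]$.
\item If $g_i\ge60\Lambda$, then every digit of $k$ in $[x_i+20\Lambda,x_{i+1}-20\Lambda]$ equals $p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a slot exists because $H>t$. All terms within $\eta$ of $a$ belong to slot $\nu$. There is a negative term at $a$, and the bound on the gap excludes negative terms in $(a,a+\eta]$. A positive term within $\eta$ of $a$ comes from a token $y$ and an element $\delta\in\Delta_w$ with $|y-x-\delta|\le\eta$. There is at most one such $y$, and the elements of $\Delta_w$ are at least $4\eta$ apart. So there is at most one such term, and it lies before $a$ because $x$ fails the test. Hence
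\[
p\rho_{a+1}\le-1+p^{-1}+2Kp^{-\eta}<0,
\]
and Lemma \ref{L:local}(1) applies.

(2) No term lies in $[x_i+\Lambda,x_{i+1}-\Lambda]$. Among the terms before this interval, a negative one lies beyond $x_i$, and all the positive ones lie at or before $x_i-\ell/2$. So $\rho_{x_i+\Lambda}<0$, and Lemma \ref{L:local}(1) applies again.
\end{proof}

\subsection{Good tokens spell an admissible sequence}

Choose a maximal $n$-periodic set of crowded tokens that are pairwise more than $20\Lambda$ apart, and call its members {\bf centres}. We sort the tokens into four classes. A token is
\begin{itemize}
\item {\bf near} if it lies within $20\Lambda$ of a centre;
\item {\bf short} if it is not near and its gap is at most $2\ell/3$;
\item {\bf faulty} if it is neither near nor short and it fails a test;
\item {\bf good} otherwise.
\end{itemize}
Every crowded token is near. A good token has gap at most $\ell+2E$, since it does not fail $\Delta_1$.

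\begin{lemma}\label{L:spell}
Let $I$ be an interval of at least $20W$ indices, possibly infinite, whose tokens are all good. Obtain $I'$ by removing $W+2$ indices from each finite end of $I$. Then there are $x_*\in\Z$, $\varepsilon=\pm1$ and letters $a_i$ such that
\begin{equation}\label{E:spell}
x_i=x_*+i\ell+\varepsilon\,e(a_i)\qquad(i\in I').
\end{equation}
Moreover $x_{i+w}-x_i\in\Delta_w$ whenever $i,i+w\in I'$. The word $(a_i)_{i\in I'}$, read backwards if $\varepsilon=-1$, obeys the relations $\cH$ and $\cV$.
\end{lemma}

\begin{proof}
Suppose $i-1,i,i+1\in I$. The gaps of these tokens exceed $2\ell/3$. So only $x_{i+1}$ can lie within $2E$ of $x_i+\ell$, and only $x_i$ can lie within $2E$ of $x_{i+1}-\ell$. The test $\Delta_1$ at $x_i$ gives $g_i\in\Delta_1+[0,\eta]$. The test $\Delta_{-1}$ at $x_{i+1}$ gives $g_i\in\Delta_1-[0,\eta]$. Since $\Delta_1\subseteq\ell+4\eta\Z$, it follows that $g_i\in\Delta_1$. Write
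\[
g_i=\ell+e(b_i')-e(b_i),\qquad(b_i,b_i')\in\cH .
\]

Let $i\in I'$ and $w\in\{2,3,W\}$. Now only $x_{i+w}$ can lie within $2E$ of $x_i+w\ell$. So $x_{i+w}-x_i$ lies in $\Delta_w+[0,\eta]$. It also lies in $w\ell+4\eta\Z$, and hence in $\Delta_w$.

By the case $w=2$ and (e2), either $b_i'=b_{i+1}$ or $b_i=b_{i+1}'$. Call step $i$ forward in the first case and backward in the second. If a forward step $i$ is followed by a backward step, then
\[
x_{i+3}-x_i-3\ell=e(b_i')+e(b_{i+1}')-e(b_i)-e(b_{i+2}),
\]
and $\phi-\phi(b_i)$ takes the values $1,2,0,0$ on these four letters. If a backward step $i$ is followed by a forward step, then
\[
x_{i+3}-x_i-3\ell=e(b_i')+e(b_{i+2}')-e(b_i)-e(b_{i+1}),
\]
and the values are $1,1,0,2$. By (e2), each of these contradicts the case $w=3$.

So all steps have the same direction. If they are forward, take $\varepsilon=1$ and $a_i=b_i$. If they are backward, take $\varepsilon=-1$ and $a_i=b_i'$. This gives \eqref{E:spell} and the relation $\cH$. The case $w=W$ and (e1) give the relation $\cV$.
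\end{proof}

Call $x_i$ {\bf regular} if all the tokens $x_{i'}$ with $|i'-i|\le10W$ are good.

\begin{lemma}\label{L:regular}
A regular token has $\kappa-1$ positive terms each of which is a cluster by itself.
\end{lemma}

\begin{proof}
Formula \eqref{E:spell} holds for all tokens within $\Lambda+\ell$ of the given token $x_i$. Their terms of slot $\nu$ lie in
\[
x_*+\sigma s_\nu+\ell\Z+(4\eta\Z\cap[-2E,2E]).
\]
So two of these terms within distance $h$ of each other have the same slot and the same position. In one slot, terms of the same sign from different tokens are more than $\ell/2$ apart. Thus the only coincidences occur in test slots, between the negative term of a token $x_{i'}$ and the positive term of $x_{i'+w}$ with $\delta=x_{i'+w}-x_{i'}$, where $w=w(\nu)$. Exactly one positive term of $x_i$ in each test slot is met in this way. The other $R(1)=\kappa-1$ positive terms are isolated.
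\end{proof}

\subsection{Proof of the Key Lemma}

The gaps in one period add up to $n$. We charge a gap $g$ the amount $\kappa g/\ell$, so the charges in one period add up to $\kappa n/\ell$. We distribute the charges as follows, and we credit mass to cover them.

\begin{enumerate}
\item[(a)] A gap $g\ge60\Lambda$ is paid for by the digits in Lemma \ref{L:runs}(2), whose mass is at least $g/3>\kappa g/\ell$. In the remaining items, only smaller gaps are charged.
\item[(b)] The gap of a near token is charged to a centre within $20\Lambda$ of it. The gaps charged to one centre have total length at most $100\Lambda$, so their charge is at most $800WK$. The centre is credited with the mass $tK/4$ from Lemma \ref{L:crowd}.
\item[(c)] Every other token is charged for its own gap. If it is regular, it is credited with $\kappa$: one unit for the token itself, and one for each term in Lemma \ref{L:regular}. If it is not regular, it is credited with one unit for each free ballast slot, and so with at least $K-t$. The units for terms are supplied by Lemma \ref{L:local}(3).
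\item[(d)] A faulty token is also credited with the digits in Lemma \ref{L:runs}(1), whose mass is at least $\eta/3$.
\end{enumerate}

No mass is credited twice. The positions in (a) are at least $20\Lambda$ from every token. The intervals in (b) are pairwise disjoint. They miss the positions used in (c) and (d), which lie within $\Lambda$ of a token that is not near. In (c), each term receives at most one unit from its cluster, located within distance $h$ of a term. The positions in (d) are at least $2h$ from every term. Finally, a run in (d) determines the last position $a$ before it that carries a term. By freeness, $a$ determines the slot and hence the position of the token, and at most one token at that position has a nonzero gap.

We now compare credits and charges.
\begin{itemize}
\item A centre has a surplus of at least $tK/4-800WK\ge K$.
\item A short token has a surplus of at least $K-t-2\kappa/3\ge K/4$.
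\item A faulty token has a surplus of at least $\eta/3-60\Lambda\kappa/\ell\ge K$.
\item A good token that is not regular has a deficit of at most $\kappa(1+2E/\ell)-(K-t)\le2A$.
\item Along a finite run of regular tokens, the charges telescope by \eqref{E:spell}. The total deficit of the run is at most $\kappa E/\ell\le1$.
\end{itemize}
Let $B$ be the number of centres, short tokens and faulty tokens in one period, and suppose $B>0$. The tokens near a given centre have consecutive indices. So one period has at most $20WB$ good tokens that are not regular, and at most $B$ maximal runs of regular tokens. Therefore
\[
\text{weight}-\frac{\kappa n}{\ell}\ \ge\ B\Bigl(\frac K4-40WA-1\Bigr)>0 .
\]

Now suppose $B=0$. Then all tokens are good, and \eqref{E:spell} holds on $\Z$ with $(a_i)$ or its reverse admissible. If one period has $T$ tokens, then $x_{i+T}=x_i+n$. Since $x_i-i\ell$ is bounded, we get $n=T\ell$, and $(a_i)$ has period $T$. As in Lemma \ref{L:regular}, every negative term cancels a positive one, and the remaining terms are isolated. Hence $(r_i)$ is a nonconstant sequence of zeros and ones, and \eqref{E:cong} forces $k_i=r_i$. The weight is $\kappa T=\kappa n/\ell$. This proves (1) and the first assertion of (3).

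In such a solution, the nonzero digits of $k$ fall into groups separated by more than $\ell/2$. Slot $1$ is a ballast slot and has the least $s_\nu$, so the first positions of the groups are the numbers $x_i+o_1$. Thus $k$ determines $j$.

Finally, given an admissible sequence of period $T$, place tokens at the positions $i\ell+e(a_i)$ and put $k_i=r_i$. The same cancellation shows that this is a solution of length $T\ell$ and weight $\kappa T$. This proves (2). \qed

\section{$p$-adic estimates of the Fredholm determinant}\label{S:dwork}

We recall the form of Dwork's theory that we need (see \cite{Bom}, \cite{LW}). Let $f=\sum_{i=1}^da_ix^i$ with $0\le a_i<p$; a constant term would not affect the slopes. Let $\theta(x)=\sum_u\theta_ux^u$ be one of the following two splitting functions:
\begin{itemize}
\item $\mathrm{AH}(\gamma x)$, where $\mathrm{AH}\in\Z_p[[x]]$ is the Artin--Hasse series and $\gamma$ is a zero of its logarithm with $v_p(\gamma)=1/(p-1)$;
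\item $\exp(\pi(x-x^p))$, where $\pi^{p-1}=-p$.
\end{itemize}
In the first case $v_p(\theta_u)\ge u/(p-1)$, with equality for $u<p$. In the second case $v_p(\theta_u)\ge u(p-1)/p^2$. Write
\[
\prod_i\theta(x^i)^{a_i}=\sum_NF_Nx^N,\qquad
\det\bigl(1-T(F_{pi-i'})_{i,i'\ge1}\bigr)=\sum_{s\ge0}C_sT^s .
\]
This determinant is entire. The part of its Newton polygon with slopes less than $1$, dilated by $p-1$, is the Newton polygon of $X_f$. In particular, the first slope of $X_f$ is
\begin{equation}\label{E:slope}
\min_{s\ge1}\frac{v_p(C_s)}{s},
\end{equation}
and the minimum is attained at some $s<d$.

A cycle of least mean weight need not show up in the Newton polygon, since its contribution could cancel. We exclude this by isolating one term of the determinant, as Moore and Zhu do with their unique maximal minimizer \cite[Sections 4.3 and 5.2]{MZ}.

\begin{proposition}\label{P:slope}
Suppose that a system has only finitely many periodic admissible sequences. Let $d,\kappa,\ell$ be as in Key Lemma \ref{L:key}, and put $\lambda=\kappa/((p-1)\ell)$. If a periodic admissible sequence exists, then the first slope of $X_{x^d+x}$ equals $\lambda$. Otherwise it is greater than $\lambda$.
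\end{proposition}

\begin{proof}
We use the first splitting function, so that $F_N=\sum_{du+v=N}\theta_u\theta_v$. Expanding the minors writes $C_s$ as a sum over the families of vertex-disjoint simple cycles in $G_d$ of total length $s$. The term of a family is $\pm\prod\theta_u\theta_v$, the product being over its edge labels.

By Proposition \ref{P:graph} and Key Lemma \ref{L:key}(1), every closed walk has mean weight at least $\kappa/\ell$. Equality holds exactly for the walks that come from tight solutions, and we call these tight as well. So each term of $C_s$ has valuation at least $\lambda s$, with equality exactly when all its cycles are tight. If there is no periodic admissible sequence, then no cycle is tight, and \eqref{E:slope} exceeds $\lambda$.

Otherwise tight closed walks exist, and they decompose into tight simple cycles. By Key Lemma \ref{L:key}(3), tight closed walks give only finitely many periodic bi-infinite walks. So there are finitely many tight simple cycles. They are pairwise disjoint: if $Z\ne Z'$ shared a vertex, the tight closed walks $Z^aZ'$ with $a\ge1$ would give infinitely many different periodic walks.

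Let $s$ be the total length of all the tight simple cycles. Then $C_s$ has exactly one term of valuation $\lambda s$, and so $v_p(C_s)=\lambda s$.
\end{proof}

\begin{proposition}\label{P:upper}
The first slope of $X_f$ can be computed in space polynomial in the length of the list of monomials of $f$.
\end{proposition}

\begin{proof}
We use the second splitting function, so that $v_p(F_N)\ge(p-1)N/(p^2d)$. A principal minor with index set $I$ then has valuation at least $\frac1{4d}\sum_{i\in I}i$. So discarding the indices greater than $4d^2$ changes each $C_s$ by an element of valuation greater than $d$. Since the first slope is at most $\frac12$, this does not change the minimum of $v_p(C_s)/s$ over $s<d$.

It remains to compute the characteristic polynomial of a matrix of size $4d^2$ over $\Q(\pi)$, and the valuations of its coefficients. The entries are coefficients of a product of at most $pd$ explicit truncated series. All the rational numbers involved have $d^{O(1)}$ bits. Iterated products, integer division and characteristic polynomials (see \cite{Be}) are computed by uniform circuits of size $d^{O(1)}$ and depth $(\log d)^{O(1)}$. By Borodin's theorem \cite{Bor}, such circuits can be evaluated in space $(\log d)^{O(1)}$.
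\end{proof}

\section{Proofs of the theorem and its corollaries}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mathcal L$ be a language in $\PSPACE$ and let $z$ be a word. Apply Proposition \ref{P:tiling} and then Key Lemma \ref{L:key}, and put $\lambda=\kappa/((p-1)\ell)$.

(1) By Proposition \ref{P:slope}, the first slope of $X_{x^d+x}$ is at most $\lambda$ if and only if $z\in\mathcal L$. Membership in $\PSPACE$ is Proposition \ref{P:upper}.

(2) By Proposition \ref{P:stick} and the Key Lemma, $\delta_p(d)\le\lambda$ if and only if there is a tight solution, that is, if and only if $z\in\mathcal L$. For membership we use Proposition \ref{P:graph}. One can guess, edge by edge, a cycle of length at most $d+1$ and of mean weight at most $(p-1)\lambda$. This takes nondeterministic polynomial space, and Savitch's theorem applies.

(3) Membership in $\NP$ follows from Proposition \ref{P:stick}. Let $\mathcal L$ be in $\NP$, let $T$ be as in Proposition \ref{P:tiling}, and put $n=T\ell$. There is a tight solution of length $n$ if and only if $z\in\mathcal L$. So $V_n(d)\le\lambda n$ if and only if $z\in\mathcal L$.

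For the last assertion, put $a=1$ in \eqref{E:expand} and note that $\lambda n<n$. By Key Lemma \ref{L:key}(3), distinct tight solutions give distinct powers $\omega(b)^k$. So if $z\in\mathcal L$, some sum $S_{n,d}(1,b)$ has valuation $\lambda n$. If $z\notin\mathcal L$, all of these sums have larger valuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:codes}]
The word attached to $(a,b)$ has weight $2^{n-1}-\frac12S_{n,d}(a,b)$. For $e<n$, all weights are therefore divisible by $2^e$ if and only if $V_n(d)>e$. For $e\ge n$, the word attached to $(0,1)$ shows that they are not. Now apply Theorem \ref{T:main}(3) with $p=2$. The threshold $\lambda n=\kappa T$ in its proof is an integer less than $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cert}]
Certificates of either kind would place a $\PSPACE$-complete language or its complement in $\NP$. Since $\PSPACE$ is closed under complement, this would give $\NP=\PSPACE$.
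\end{proof}

\end{document}
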